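\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\omega}
\newcommand{\Cantor}{2^{\omega}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ed}{\mathfrak{ed}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dist}{dist}

\title[Hurewicz sets which map onto the Cantor space]{Totally imperfect Hurewicz sets which map onto the Cantor space}
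\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20. Secondary: 03E17, 03E35}
\keywords{Hurewicz, Rothberger, totally imperfect, $\lambda'$-set, eventually different reals, perfectly meager in the transitive sense}

\begin{document}

\begin{abstract}
Szewczak, Weiss and Zdomskyy showed that if $\cov(\cN)=\fb=\fc$, then some Hurewicz $\lambda'$-set maps continuously onto the Cantor space. Marciszewski, Pol and Zakrzewski obtained such a set from a $\fb$-Sierpi\'nski set of cardinality $\fc$. Both hypotheses entail $\cov(\cN)=\fc$. We reach the same conclusion from a strictly weaker assumption which does not involve measure. We also prove that neither $\fb=\fc$ nor $\cov(\cN)=\fc$ is enough on its own, even for a totally imperfect Hurewicz set. Applications include consistent negative answers to two questions of Szewczak, Weiss and Zdomskyy and to a question of Kraszewski.
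\end{abstract}

\maketitle

\section{Introduction}

All sets with topological properties considered below lie in a homeomorphic copy of $\Cantor$. A set $X$ is \emph{Hurewicz} if from any open covers $\cU_0,\cU_1,\dotsc$ of $X$ one can select finite families $\mathcal F_n\sub\cU_n$ so that each point of $X$ lies in $\bigcup\mathcal F_n$ for all but finitely many $n$. It is \emph{Rothberger} if one can always select single sets $U_n\in\cU_n$ which together cover $X$. It is a \emph{$\lambda'$-set} if every countable subset $A$ of the ambient space is a relative $G_\delta$-set in $X\cup A$. Rothberger sets and $\lambda'$-sets are \emph{totally imperfect}, that is, they contain no copy of $\Cantor$.

Let $\oplus$ be coordinatewise addition modulo $2$. A set $X\sub\Cantor$ is \emph{perfectly meager in the transitive sense} (PMT) if for each perfect set $P$ some $\sigma$-compact set $F\supseteq X$ is relatively meager in all translates $t\oplus P$. Interleaving coordinates identifies the topological groups $\Cantor\times\Cantor$ and $\Cantor$. We write $\pi$ and $\rho$ for the projections of $\Cantor\times\Cantor$ onto the first and the second factor. Our notation for cardinal characteristics and forcing follows~\cite{BJ}.

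Bartoszy\'nski and Shelah~\cite{BS} found in ZFC a totally imperfect Hurewicz set of cardinality $\fb$. Weiss~\cite{SPM} asked whether a totally imperfect Hurewicz set can have $\Cantor$ as a continuous image. By a theorem of Nowik~\cite{Nowik}, a Hurewicz set with no such image is PMT. The best answer known to us is the following one, where a set is \emph{$\fb$-Sierpi\'nski} if it has at least $\fb$ points, but fewer than $\fb$ in each null set.

\begin{thm}[{\cite[Theorem~2.1]{SWZ}, \cite[Theorem~4.1]{MPZ}}]\label{thm:old}
Assume that $\cov(\cN)=\fb=\fc$ or, more generally, that there is a $\fb$-Sierpi\'nski set of cardinality $\fc$. Then there is a Hurewicz $\lambda'$-set $X\sub\Cantor\times\Cantor$ which projects onto $\Cantor$ and is not PMT.
\end{thm}

The first version is due to Szewczak, Weiss and Zdomskyy, who report similar unpublished constructions of Pol. The second is due to Marciszewski, Pol and Zakrzewski. Some hypothesis is needed, since in the Miller model totally imperfect Hurewicz sets have cardinality at most $\w_1<\fc$~\cite{HSZ}. In the Laver model $\fb=\fc$ and Theorem~\ref{thm:old} has no witness~\cite[Remark~2.2]{SWZ}, but the argument for this depends on the $\lambda'$ property.

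Each hypothesis of Theorem~\ref{thm:old} implies $\cov(\cN)=\fc$. In Theorem~\ref{thm:main} we derive the conclusion from a weaker assumption, which is consistent with $\cov(\cN)=\w_1<\fc$. In particular, random reals can be replaced by bounded eventually different reals. One would like to go further and drop one of the two equalities altogether.

\begin{prob}\label{prob:main}
Does $\fb=\fc$, or $\cov(\cN)=\fc$, imply that some totally imperfect Hurewicz set maps continuously onto $\Cantor$?
\end{prob}

We show in Theorems~\ref{thm:b} and~\ref{thm:cov} that both answers are negative.

\section{Hurewicz sets}

Call a set $S$ \emph{dichotomic} if $|S|=\fc$ and every $\sigma$-compact set either contains $\fc$ many points of $S$, or is included in a $G_\delta$-set containing fewer than $\fb$ points of $S$.

For a function $h\colon\w\to\w\sm\{0\}$, let $\prod h:=\prod_{n}h(n)$. Let $\ed(h)$ be the least size of a family $F\sub\prod h$ such that each element of $\prod h$ agrees infinitely often with some member of $F$. This is the cardinal $\theta_h$ of Kamo~\cite{Kamo}. It does not decrease when $h$ is increased.

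\begin{thm}\label{thm:main}
If there is a dichotomic set, then there is a dichotomic set $X\sub\Cantor\times\Cantor$ such that:
\begin{enumerate}
\item $X$ is Hurewicz,
\item $X$ is a $\lambda'$-set,
\item $X$ is totally imperfect,
\item $\pi[X]=\Cantor$,
\item $X$ is not PMT.
\end{enumerate}
A dichotomic set exists in each of the following cases:
\begin{itemize}
\item[(a)] $\fb=\ed(h)=\fc$ for some function $h$;
\item[(b)] $\fb=\fc$ and there is a set of cardinality $\fc$ all of whose subsets are Hurewicz;
\item[(c)] there is a $\fb$-Sierpi\'nski set of cardinality $\fc$.
\end{itemize}
\end{thm}

\begin{rem}
Case (c) is Theorem~\ref{thm:old}. For $h(n)=2^n$, the Borel--Cantelli lemma gives $\cov(\cN)\le\ed(h)$, so (a) follows from $\cov(\cN)=\fb=\fc$. Proposition~\ref{prop:strict} shows that (a) and (b) are consistent with the failure of (c).
\end{rem}

We prepare the proof with several lemmas. Recall that sets of cardinality less than $\fb$ are Hurewicz.

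\begin{lem}[{\cite[Theorem~5.7]{JMSS}}]\label{lem:JMSS}
A set $X$ is Hurewicz if and only if every $\sigma$-compact set disjoint from $X$ is disjoint from some $\sigma$-compact superset of $X$.
\end{lem}

\begin{lem}\label{lem:dich}
If $S$ is dichotomic, then $S$ is a $\lambda'$-set and $S\sm A$ is Hurewicz whenever $|A|<\fc$. Conversely, if $\fb=\fc=|S|$ and $S\sm A$ is Hurewicz whenever $|A|<\fc$, then $S$ is dichotomic.
\end{lem}

\begin{proof}
Let $S$ be dichotomic, $|A|<\fc$, and let $B$ be a $\sigma$-compact set disjoint from $S\sm A$. Take a $G_\delta$-set $H\supseteq B$ with $|H\cap S|<\fb$. The set $(H\cap S)\sm A$ is Hurewicz, so it is included in a $\sigma$-compact set disjoint from $B$. Adding the complement of $H$, we get a $\sigma$-compact superset of $S\sm A$ disjoint from $B$. Thus $S\sm A$ is Hurewicz. The case of a countable set $A=B$ shows that $S$ is a $\lambda'$-set.

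For the converse, let $B$ be $\sigma$-compact with $|B\cap S|<\fc$. Lemma~\ref{lem:JMSS}, applied to $S\sm B$, gives a $G_\delta$-set $H\supseteq B$ with $H\cap S=B\cap S$.
\end{proof}

The next lemma is the diagonal argument of Hilgers, which was brought to this problem in~\cite{MPZ}.

\begin{lem}\label{lem:hilgers}
If there is a dichotomic set $S\sub\Cantor$, then some dichotomic set $X\sub\Cantor\times\Cantor$ meets every compact set $K$ with $\rho[K]=\Cantor$.
\end{lem}

\begin{proof}
List the compact sets $K$ with $|\rho[K]\cap S|=\fc$ as $K_\alpha$, $\alpha<\fc$, each of them $\fc$ times. Choose $z_\alpha\in K_\alpha$ so that the points $\rho(z_\alpha)$ are distinct elements of $S$, and put $X:=\{z_\alpha:\alpha<\fc\}$. Let $B$ be a $\sigma$-compact set with $|B\cap X|<\fc$. No compact subset of $B$ is on the list and $\cf(\fc)>\w$, so $|\rho[B]\cap S|<\fc$. Take a $G_\delta$-set $H\supseteq\rho[B]$ with $|H\cap S|<\fb$. Then $\rho^{-1}[H]$ includes $B$ and contains fewer than $\fb$ points of $X$.
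\end{proof}

Case (a) needs a substitute for the null ideal. We use a relative of Yorioka's ideals~\cite{Yorioka}, designed so that \emph{every} compact set outside the ideal is hard to cover. Fix a nondecreasing function $h$ with $h(0)\ge3$. For $m\ge1$ let $g(m):=h(m^2)^m$, so that $g(m)\ge 3^m\ge m^2$. Writing $g^j$ for the $j$-th iterate of $g$, define
\[
\ell_0:=1,\qquad b_n:=g^{n+1}(\ell_n),\qquad \ell_{n+1}:=\ell_nb_n,\qquad w_k(n):=g^{n-k}(\ell_n)\quad(n\ge k).
\]
The space $Y:=\prod_nb_n$ is homeomorphic to $\Cantor$, and its elements have $\ell_n$ initial segments of length $n$. Each $w_k$ is nondecreasing, $n+1\le\ell_n\le w_k(n)<b_n$, and
\begin{equation}\label{eq:w}
w_k(n)=g(w_{k+1}(n))\ge\ell_n\,w_{k+1}(n)\qquad\text{for }n>k.
\end{equation}
A \emph{$k$-slalom} is a sequence $\varphi$ of sets $\varphi(n)\sub b_n$ with $|\varphi(n)|\le w_k(n)$ for all large $n$. Put
\[
[\varphi]:=\{x\in Y: x(n)\in\varphi(n)\text{ for infinitely many }n\}.
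\]
Let $\cI$ consist of the sets $A\sub Y$ such that for every $k$ there is a $k$-slalom $\varphi$ with $A\sub[\varphi]$.

\begin{lem}\label{lem:ideal}
The family $\cI$ is a $\sigma$-ideal which contains all singletons but not $Y$. Each member of $\cI$ is included in a $G_\delta$-set from $\cI$.
\end{lem}

\begin{proof}
Let $\varphi_0,\varphi_1,\dotsc$ be $(k+1)$-slaloms. After finite changes, $|\varphi_j(n)|\le w_{k+1}(n)$ for all $j$ and all $n>k$. By~\eqref{eq:w}, the formula $\varphi(n):=\bigcup_{j\le n}\varphi_j(n)$ defines a $k$-slalom, and $\bigcup_j[\varphi_j]\sub[\varphi]$. Hence $\cI$ is a $\sigma$-ideal. The other assertions hold because $1\le w_k(n)<b_n$ and the sets $[\varphi]$ are $G_\delta$.
\end{proof}

\begin{lem}\label{lem:cover}
A compact set $K\sub Y$ with $K\notin\cI$ cannot be covered by fewer than $\ed(h)$ members of $\cI$.
\end{lem}

\begin{proof}
Fix $k$ such that $K\not\sub[\varphi]$ for all $k$-slaloms $\varphi$. By a \emph{node} we mean an initial segment, of length greater than $k$, of an element of $K$. Declare all nodes of length $N$ to be \emph{$N$-rich}, and declare a node of length $n<N$ to be $N$-rich if it has at least $w_{k+1}(n)$ immediate successors which are $N$-rich. An $(N+1)$-rich node of length at most $N$ is $N$-rich. Call a node $t$ \emph{rich} if it is $N$-rich for all $N\ge|t|$. Since the branching is finite, a rich node of length $n$ has at least $w_{k+1}(n)$ rich immediate successors.

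Suppose that no node is rich. Then there are numbers $k<m_0<m_1<\dotsb$ such that no node of length $m_j$ is $m_{j+1}$-rich. For $m_j\le n<m_{j+1}$, let $\varphi(n)$ be the set of all $c$ such that, for some node $t$ of length $n$, the node $t^\frown c$ is $m_{j+1}$-rich and $t$ is not. By~\eqref{eq:w}, this gives a $k$-slalom. If $x\in K$, then $x\rest m_{j+1}$ is $m_{j+1}$-rich and $x\rest m_j$ is not, so $x(n)\in\varphi(n)$ for some $n\in[m_j,m_{j+1})$. Thus $K\sub[\varphi]$, a contradiction.

Hence there is a rich node $t_0$, and we may take it of length $m>k+2$. Put $v(n):=w_{k+2}(n)$ and divide $\w$ into consecutive intervals $J_m,J_{m+1},\dotsc$ with $|J_n|=v(n)$. Then $\max J_n<(n+1)v(n)\le v(n)^2$, so the set $E_n:=\prod_{i\in J_n}h(i)$ has at most $g(v(n))=w_{k+1}(n)$ elements. For each rich node $t$ of length $n\ge m$, fix an injection
\[
e_t\colon E_n\to\{c: t^\frown c\text{ is rich}\}.
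\]

Let $\kappa<\ed(h)$ and let $\varphi_\xi$, $\xi<\kappa$, be $(k+3)$-slaloms. It is enough to find a point of $K$ outside all sets $[\varphi_\xi]$. Define
\[
\psi_\xi(n):=\{\sigma\in E_n: e_t(\sigma)\in\varphi_\xi(n)\text{ for some rich node $t$ of length }n\}.
\]
For large $n$ we have $|\psi_\xi(n)|\le\ell_nw_{k+3}(n)\le|J_n|$. So there is $f_\xi\in\prod h$ such that, for large $n$, each $\sigma\in\psi_\xi(n)$ agrees with $f_\xi$ somewhere in $J_n$. Take $y\in\prod h$ eventually different from every $f_\xi$. Then $y\rest J_n\notin\psi_\xi(n)$ for each $\xi$ and all large $n$. Extend $t_0$ to $x\in Y$ by the recursion $x(n):=e_{x\rest n}(y\rest J_n)$. Since $K$ is closed, $x\in K$, and $x\notin[\varphi_\xi]$ for all $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ from Lemma~\ref{lem:hilgers}. Lemma~\ref{lem:dich} gives (1) and (2), and hence (3). Since $X$ meets each set $\{y\}\times\Cantor$, we have (4).

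For (5) we argue as in~\cite[Section~2]{SWZ}. Suppose that $X$ is PMT and consider the perfect set $\Cantor\times\{0\}$. Then $X$ is covered by compact sets $M_0,M_1,\dotsc$ whose horizontal sections are all nowhere dense. Let $D_0:=\Cantor\times\Cantor$. If $D_n$ is clopen and $\rho[D_n]=\Cantor$, then the projections of the clopen rectangles inside $D_n\sm M_n$ cover $\Cantor$. Finitely many of these rectangles form a clopen set $D_{n+1}\sub D_n\sm M_n$ with $\rho[D_{n+1}]=\Cantor$. The compact set $D:=\bigcap_nD_n$ misses $X$ and $\rho[D]=\Cantor$, contrary to the choice of $X$.

It remains to find dichotomic sets.

(a) We may assume that $h$ is nondecreasing and $h(0)\ge3$. List the $G_\delta$-sets from $\cI$ as $H_\alpha$, and the compact subsets of $Y$ outside $\cI$ as $K_\alpha$, for $\alpha<\fc$, with each compact set repeated $\fc$ times. By Lemma~\ref{lem:cover} we can choose
\[
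s_\alpha\in K_\alpha\sm\Bigl(\bigcup_{\beta\le\alpha}H_\beta\cup\{s_\beta:\beta<\alpha\}\Bigr).
\]
Let $S:=\{s_\alpha:\alpha<\fc\}$. A $\sigma$-compact set outside $\cI$ includes some $K_\alpha$, so it contains $\fc$ many points of $S$. A $\sigma$-compact set from $\cI$ is included in some $H_\beta$, and $|H_\beta\cap S|<\fc=\fb$.

(b) Apply Lemma~\ref{lem:dich}.

(c) We follow~\cite{MPZ}. Let $S_0$ be the given set. Let $U$ be the union of a maximal disjoint family of Borel sets of positive measure, each containing fewer than $\fc$ points of $S_0$. The family is countable, so $S:=S_0\sm U$ has cardinality $\fc$. If $B$ is $\sigma$-compact and $|B\cap S|<\fc$, then $B\sm U$ is null by maximality. Take a $G_\delta$-set $H\supseteq B$ with $H\sm B$ null. Then $H\sm U$ is null, so $|H\cap S|<\fb$.
\end{proof}

The next proof uses the method of Osuga and Kamo~\cite{OK} for separating covering numbers.

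\begin{prop}\label{prop:strict}
It is consistent that {\rm(a)} and {\rm(b)} hold and $\cov(\cN)=\w_1<\fc$.
\end{prop}

\begin{proof}
Define recursively $r(n):=\prod_{i<n}h(i)$, $a(n):=2^nr(n)^n$ and $h(n):=(n+1)2^{a(n)}$. Let $\cW_n$ be the family of subsets of $a(n)$ of size $r(n)^n$. Let $\bE$ be the poset of pairs $(s,\Phi)$, where $s$ is a finite initial segment of an element of $\prod h$, $\Phi\sub\prod h$ and $|\Phi|<h(|s|)$. An extension enlarges $s$ and $\Phi$, and the new values of $s$ must differ from those of all members of the old $\Phi$. The poset $\bE$ is ccc and adds an element of $\prod h$ eventually different from the old ones.

Start with $\fc=\w_2$ and add Cohen sequences $\varphi_i\in\prod_n\cW_n$, $i<\w_1$, with finite conditions. Then iterate $\bE$ and Hechler forcing alternately $\w_2$ times, with finite supports. This forces $\fb=\ed(h)=\fc=\w_2$. A continuous map from a set of ground model reals into $\w^\w$ extends to a $G_\delta$-set, and the extension is coded at some intermediate stage. Its values at ground model reals are dominated by the next Hechler real. By Hurewicz's characterization through bounded continuous images, the ground model reals witness (b).

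We claim that the null sets $\{z:z(n)\in\varphi_i(n)\text{ infinitely often}\}$, $i<\w_1$, cover $\prod a$. Otherwise there are a name $\dot z$, a number $m$ and, for uncountably many $i$, conditions $p_i$ forcing $\dot z(n)\notin\varphi_i(n)$ for all $n\ge m$. By the usual thinning out, and increasing $m$, we may assume the following. The Cohen parts of the conditions are compatible and mention only values below $m$. The remaining supports form a $\Delta$-system with a root of size at most $m$. On the root, the stems are decided, do not depend on $i$ and have length at most $m$, and the sets $\Phi$ are forced to have size at most $m$.

Choose distinct indices $i(u)$ for $u\in\cW_m$. Join the Cohen parts of the conditions $p_{i(u)}$ and set $\varphi_{i(u)}(m):=u$. We now pass through the coordinates in the supports in increasing order. We keep a family $\cW\sub\cW_m$, initially $\cW_m$, and a common extension of the initial parts of $p_{i(u)}$ for $u\in\cW$. Only the $\bE$-coordinates of the root need attention. At such a coordinate, strengthen the condition built so far to decide, for each $u\in\cW$, an extension of the stem to length $m$ permitted by $p_{i(u)}$. This divides $\cW$ into at most $r(m)$ classes. The conditions in one class have a common extension, since $m\,2^{a(m)}<h(m)$. If every subset of $a(m)$ of size at most $t\cdot r(m)$ is included in a member of $\cW$, then some class has the same property for size $t$; otherwise take the union of counterexamples. Replace $\cW$ by this class.

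We began with the size $r(m)^m$ and divided it by $r(m)$ at most $m$ times. So the final family $\cW$ covers $a(m)$, and the final condition forces $\dot z(m)\notin a(m)$, a contradiction.
\end{proof}

\section{A model of $\fb=\fc$}

\begin{thm}\label{thm:b}
It is consistent with $\fp=\fb=\fc=\w_2$ that every totally imperfect Hurewicz set is Rothberger. In particular, no such set maps continuously onto $\Cantor$.
\end{thm}

\begin{rem}
The implication from totally imperfect Hurewicz to Rothberger also holds in the Goldstern--Judah--Shelah model~\cite{HSZ}. There $\fb<\fc$ and all these sets have cardinality at most $\w_1$, whereas here some have cardinality $\fc$.
\end{rem}

In this section and the next, $T:=\Cantor\times\Cantor$ and the ground model $V$ satisfies GCH. We use finite support iterations $\langle\bP_\alpha,\dot\bQ_\alpha:\alpha<\w_2\rangle$ of ccc posets of size at most $\w_1$, and write $V_\alpha$ for the extension by $\bP_\alpha$. The Continuum Hypothesis holds in $V_\alpha$ for $\alpha<\w_2$, and no new reals appear at stages of uncountable cofinality. Borel sets are reinterpreted through their codes. Reflection is combined with approximation by old points as in~\cite{RZ}.

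\begin{lem}\label{lem:reflect}
In $V_{\w_2}$, let $X\sub T$ be totally imperfect and Hurewicz. There is a club $C\sub\w_2$ in $V$ such that for all $\alpha\in C$ of cofinality $\w_1$:
\begin{enumerate}
\item $V_\alpha$ contains $X\cap V_\alpha$ and the set of all codes in $V_\alpha$ of $\sigma$-compact supersets of $X$;
\item each uncountable compact set coded in $V_\alpha$ has a point in $V_\alpha\sm X$;
\item each countable set $Q\in V_\alpha$ disjoint from $X$ is disjoint from a $\sigma$-compact superset of $X$ coded in $V_\alpha$;
\item $\pi[X\cap V_\alpha]=\pi[X]\cap V_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Witnesses for (2)--(4) exist in $V_{\w_2}$, by total imperfectness and Lemma~\ref{lem:JMSS}. Since $V_\beta$ has $\w_1$ reals, the witnesses for all objects coded in $V_\beta$ can be found in some $V_{\gamma(\beta)}$ with $\gamma(\beta)<\w_2$. Fix names for $X$ and for the set of codes of its $\sigma$-compact supersets. In $V$, choose for each nice name for a real a maximal antichain deciding its membership in these two sets. We may assume that the antichains for $\bP_\beta$-names lie in $\bP_{\gamma(\beta)}$. Every ordinal of cofinality $\w_1$ closed under $\gamma$ satisfies (1)--(4). By the ccc, the ordinals closed under $\gamma$ include a club from $V$.
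\end{proof}

The following lemma is an instance of the preservation scheme of Judah and Shelah~\cite{JS}.

\begin{lem}\label{lem:approx}
Let $\bP$ be a finite support iteration of $\sigma$-centered posets over any model, and let $\dot z$ be a $\bP$-name for a point of $T$. There is a countable set $Q\sub T$ in that model such that $\bP$ forces $\dot z\in U$ for every open set $U\supseteq Q$ coded in that model.
\end{lem}

\begin{proof}
Suppose first that $\bP$ is a union of centered sets $P_k$. By compactness, there is a point $q_k$ such that no condition in $P_k$ forces $\dot z$ out of a neighborhood of $q_k$. The set $\{q_k:k\in\w\}$ is as required.

We proceed by induction on the length. At a successor step, take names for the points of a suitable countable set in the previous model, and apply the inductive hypothesis to each name. Steps of uncountable cofinality add no reals. Let the length be the limit of an increasing sequence $\delta_0,\delta_1,\dotsc$. Let $\dot z_n$ be a $\bP_{\delta_n}$-name for an interpretation of $\dot z$, that is, for the point determined by a decreasing sequence in the quotient poset deciding all coordinates of $\dot z$. Let $Q$ be the union of the sets obtained for the names $\dot z_n$. If $U$ is open and a condition $p\in\bP_{\delta_n}$ forces $\dot z\notin U$, then it forces $\dot z_n\notin U$, and so $Q\not\sub U$.
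\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
At stages of cofinality $\w_1$, use the Cohen poset $\w^{<\w}$. At the other stages, use the standard $\sigma$-centered posets and bookkeeping to add pseudointersections to all centered families of size $\w_1$. Then $\fp=\fc=\w_2$ in $V_{\w_2}$.

Let $X\sub T$ be totally imperfect and Hurewicz. For each $n$, let $\{U_{n,m}:m\in\w\}$ be a cover of $X$ by open subsets of $T$. Take $\alpha$ from Lemma~\ref{lem:reflect} such that the sequence of covers is coded in $V_\alpha$, and let $c\in\w^\w$ be the Cohen real added at stage $\alpha$. We show that the closed set
\[
L:=T\sm\bigcup_nU_{n,c(n)}
\]
is disjoint from $X$. Suppose that $z\in X\cap L$. By Lemma~\ref{lem:approx}, there is a countable set $Q\in V_{\alpha+1}$ such that $z$ belongs to every open superset of $Q$ coded in $V_{\alpha+1}$. The set $Q\cap L$ has the same property, because $T\sm L$ can be added to its open supersets. So assume that $Q\sub L$. Take Cohen names $\dot d_j$, $j\in\w$, enumerating $Q$, and a condition $s\sub c$ forcing all of them into $L$.

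Work in $V_\alpha$. For $t\supseteq s$ and $j\in\w$, let $Z_{t,j}$ be the set of points $x$ such that, for each neighborhood $U$ of $x$, some extension of $t$ forces $\dot d_j\in U$. This set is compact, and $t$ forces $\dot d_j\in Z_{t,j}$. We claim that it has a point outside $X$. Otherwise it is a countable subset of $X$, by Lemma~\ref{lem:reflect}(2). Then there is $f\in\w^\w$ extending $t$ with $Z_{t,j}\sub\bigcup_nU_{n,f(n)}$. By compactness, $Z_{t,j}\sub\bigcup_{n<N}U_{n,f(n)}$ for some $N\ge|t|$. The condition $f\rest N$ forces $\dot d_j\notin L$, which is impossible.

By Lemma~\ref{lem:reflect}(1), there is in $V_\alpha$ a countable set $Q'$ disjoint from $X$ which meets all sets $Z_{t,j}$. By Lemma~\ref{lem:reflect}(3), there are open sets $O_k\supseteq Q'$, coded in $V_\alpha$, whose intersection misses $X$. For all $j$ and $k$, the conditions forcing $\dot d_j\in O_k$ are dense below $s$. Hence $Q\sub O_k$, and so $z\in O_k$, for all $k$. This contradicts $z\in X$.

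Thus $X$ is Rothberger. Continuous maps preserve this property, and $\Cantor$ does not have it.
\end{proof}

\section{A model of $\cov(\cN)=\fc$}

\begin{thm}\label{thm:cov}
It is consistent with $\cov(\cN)=\fc=\w_2$ that no totally imperfect Hurewicz set maps continuously onto $\Cantor$.
\end{thm}

Given a candidate $X$, we shall add a $\sigma$-compact set which cannot be separated from the part of $X$ already present, and which no later point of $X$ can enter.

Apply $\pi$ to tuples coordinatewise, and call a compact set $K\sub T^k$ \emph{wide} if $\pi[K]\sub(\Cantor)^k$ has positive measure. Call a set $X\sub T$ \emph{admissible} if $\pi[X]=\Cantor$, the set $X$ is totally imperfect, and each countable set disjoint from $X$ is included in a $G_\delta$-set disjoint from $X$. Tuples are \emph{disjoint} if they have no common entry.

\begin{lem}\label{lem:AD}
Assume the Continuum Hypothesis and let $X$ be admissible. There are uncountable sets $A\sub X$ and $D\sub T\sm X$ such that for all $k\ge1$:
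\begin{itemize}
\item[(i)] $D^k$ meets every wide subset of $T^k$;
\item[(ii)] if $N\sub(\Cantor)^k$ is null, then every family of pairwise disjoint injective $k$-tuples from $A\cup D$ with projections in $N$ is countable.
\end{itemize}
\end{lem}

\begin{proof}
Let $K\sub T^k$ be wide and $N$ be null. We first find a point of $K$ whose entries are outside $X$ and whose projection is outside $N$. Shrink $K$ to a wide set with $\pi[K]\cap N=\emptyset$. After removing all relatively open sets with null projections, we may assume that every nonempty clopen subset of $K$ is wide. For each $j<k$, the $j$-th entries of the points of such a subset form an uncountable compact set, which is not included in $X$. So $K$ has a countable dense set of points with $j$-th entry outside $X$. By admissibility, it has a dense $G_\delta$-set of such points. The Baire theorem gives the required point.

Now choose tuples $x_\eta$, $\eta<\w_1$, called \emph{blocks}, and an increasing chain of countable elementary submodels $M_\eta$ of $H(\w_2)$ whose union contains all reals. We require that $M_\eta$ contains the earlier blocks and that $\pi(x_\eta)$ is random over $M_\eta$. At even steps take tuples with entries outside $X$, so that each wide set contains one of them. At odd steps take single points of $X$, using $\pi[X]=\Cantor$. Let $D$ and $A$ consist of the entries of the even and the odd blocks, respectively. Then (i) holds. By the Fubini theorem, any injective tuple with entries from blocks of index at least $\eta$ has projection random over $M_\eta$. This gives (ii).
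\end{proof}

Fix such sets $A$ and $D$. Let $\bQ(D)$ be the poset of finite sequences
\[
p=\langle(C_n^p,W_n^p):n<|p|\rangle,
\]
where $C_n^p\sub T$ is clopen and $W_n^p\sub D\cap C_n^p$ is finite. Put $q\le p$ if $|q|\ge|p|$, and $C_n^q\sub C_n^p$ and $W_n^q\supseteq W_n^p$ for all $n<|p|$. Conditions with the same clopen sets form a centered family. Let $K_n$ be the intersection of the sets $C_n^p$ over the generic filter. It is compact and includes the corresponding sets $W_n^p$. By density, it misses $A$. For $a\in A$, let $u_a(n)$ be the least $m$ with $\dist(a,K_n)\ge2^{-m}$.

A family of functions in $\w^\w$ indexed by a set of size $\w_1$ is \emph{strongly unbounded} if each function bounds it pointwise at only countably many indices. Part (3) below is modeled on Kunen's criterion for gaps.

\begin{lem}\label{lem:Q}
\leavevmode
\begin{enumerate}
\item The poset $\bQ(D)$ preserves strongly unbounded families.
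\item It forces that $\langle u_a:a\in A\rangle$ is strongly unbounded.
\item Let $D=\bigcup_{\beta<\w_1}Q_\beta$ be an increasing union of countable sets, and let $F_\beta$ be compact sets with $F_\beta\cap Q_\beta=\emptyset$. It is forced that for each $n$ and each uncountable $\Gamma\sub\w_1$ there are $\gamma,\delta\in\Gamma$ with $K_n\cap F_\gamma\cap F_\delta=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
By the $\Delta$-system lemma, an uncountable indexed family of conditions has an uncountable subfamily of the form $p_i=p(w_i)$. Here the $w_i\in D^k$ are pairwise disjoint injective tuples, possibly with $k=0$. In $p(w)$ the length and the clopen sets are fixed, and each $W_n$ consists of a fixed finite set and the entries of $w$ in fixed positions. Such a subfamily has the following property.
\begin{itemize}
\item[$(*)$] Let $t_i$ be points of a metrizable space, and let $(t,w)$ be in the closure of the set of pairs $(t_i,w_i)$, with $w\in D^k$. Then $p(w)$ is a condition. For each $r\le p(w)$ and each neighborhood $U$ of $t$, the condition $r$ is compatible with some $p_i$ such that $t_i\in U$.
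\end{itemize}
Indeed, $p(w)$ is a condition because its sets $C_n$ are closed. Since the sets $C_n^r$ are open, the entries of any $w_i$ close enough to $w$ can be added to $r$.

(1) Let $\langle v_i:i<\w_1\rangle$ be strongly unbounded, and suppose that $p_i=p(w_i)$ forces $v_i\le\dot g$ for uncountably many $i$. Let $Z$ be the closure of the set of these pairs $(v_i,w_i)$ in $(\w+1)^\w\times T^k$. The set
\[
B:=\{w:(v,w)\in Z\text{ for some }v\notin\w^\w\}
\]
is $\sigma$-compact. We claim that it meets $D^k$. For $k=0$ this holds because compact subsets of $\w^\w$ are bounded. Let $k\ge1$ and $B\cap D^k=\emptyset$. By (i), $\pi[B]$ is null, so it misses a $\sigma$-compact set of full measure. By (ii), some compact set $L$ disjoint from $\pi[B]$ contains $\pi(w_i)$ for uncountably many $i$. The corresponding functions $v_i$ lie in $\{v:(v,w)\in Z\text{ for some $w$ with }\pi(w)\in L\}$. This is a compact subset of $\w^\w$, a contradiction.

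So there are $(v,w)\in Z$ and $n$ with $w\in D^k$ and $v(n)=\w$. Take $r\le p(w)$ forcing $\dot g(n)=m$ for some $m$. By $(*)$, $r$ is compatible with some $p_i$ such that $v_i(n)>m$, which is absurd.

(2) Suppose that $p_a=p(w_a)$ forces $u_a\le\dot g$ for uncountably many $a\in A$. By (ii), the closure of the set of tuples $(a,w_a)$ is wide. By (i), it contains a point $(d,w)\in D^{1+k}$. Extend $p(w)$ by a new term $(T,\{d\})$, with index $n$, and then to a condition $r$ forcing $\dot g(n)=m$ for some $m$. By $(*)$, $r$ is compatible with some $p_a$ such that $\dist(a,d)<2^{-m}$. A common extension forces $d\in K_n$, and hence $u_a(n)>m$, a contradiction.

(3) Let $p$ force that $\dot\Gamma$ is uncountable. For $\beta$ in an uncountable set $I$, choose $p_\beta\le p$ forcing $\beta\in\dot\Gamma$. We may assume that these conditions have length greater than $n$ and the same clopen sets, and that $W_\beta:=W_n^{p_\beta}\sub Q_\gamma$ for all $\beta<\gamma$ in $I$. As there are countably many clopen sets, there is $\beta\in I$ such that each clopen superset of $W_\beta$ includes $W_\delta$ for uncountably many $\delta\in I$. Take $\gamma>\beta$ in $I$. Since $W_\beta\cap F_\gamma=\emptyset$, there is $\delta>\gamma$ in $I$ with $W_\delta\cap F_\gamma=\emptyset$. We also have $W_\gamma\cap F_\delta=\emptyset$. Therefore $p_\gamma$ and $p_\delta$ have a common extension whose $n$-th clopen set misses $F_\gamma\cap F_\delta$.
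\end{proof}

We also need a standard fact (cf.~\cite{JS}).

\begin{lem}\label{lem:pres}
A finite support iteration of ccc posets which preserve strongly unbounded families preserves them as well.
\end{lem}

\begin{proof}
Only limit steps $\delta$ of countable cofinality need an argument. Suppose that, after $\delta$ steps, a function $g$ bounds uncountably many members $v_i$ of a ground model family. There is $\beta<\delta$ such that, for uncountably many $i$, the inequality $v_i\le\dot g$ is forced by a condition in the $\bP_\beta$-generic filter. An interpretation of $\dot g$ at stage $\beta$ bounds all these $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Let $E:=\{\alpha<\w_2:\cf(\alpha)=\w_1\}$ and assume $\diamondsuit(E)$ in $V$, as holds in $L$. Through a bijection between $\w_2$ and $H(\w_2)$, it provides objects $\dot X_\alpha$ with the usual guessing property: for each $\bP_{\w_2}$-name $\dot X$ for a subset of $T$, there are stationarily many $\alpha\in E$ such that $\dot X_\alpha$ is a $\bP_\alpha$-name for $\dot X\cap V_\alpha$. If $\alpha\in E$ and $\dot X_\alpha$ names an admissible set in $V_\alpha$, choose $A$ and $D$ for it by Lemma~\ref{lem:AD} and force with $\bQ(D)$. At all other stages add a random real. Then $\cov(\cN)=\fc=\w_2$ in $V_{\w_2}$.

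All iterands are $\sigma$-linked, so every tail of the iteration has the Knaster property. Random forcing is $\w^\w$-bounding, so by Lemmas~\ref{lem:Q}(1) and~\ref{lem:pres} every tail preserves strongly unbounded families.

Suppose that in $V_{\w_2}$ a totally imperfect Hurewicz set maps continuously onto $\Cantor$. Passing to the graph of the map, we get such a set $X\sub T$ with $\pi[X]=\Cantor$. Take $\alpha$ from Lemma~\ref{lem:reflect} at which $X\cap V_\alpha$ is guessed. This set is admissible in $V_\alpha$. So at stage $\alpha$ we used sets $A\sub X$ and $D\sub T\sm X$, and added compact sets $K_n$.

We claim that $X\cap K_n=\emptyset$ for all $n$. In $V_\alpha$, write $D$ as an increasing union of countable sets $Q_\beta$, $\beta<\w_1$. By Lemma~\ref{lem:reflect}(1) and (3), the model $V_\alpha$ contains a family of compact sets $F_{\beta,m}$ such that
\[
F_{\beta,m}\cap Q_\beta=\emptyset\quad\text{and}\quad X\sub\bigcup_mF_{\beta,m}\qquad\text{for all }\beta<\w_1.
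\]
If $z\in X\cap K_n$, then for some $m$ the point $z$ lies in $F_{\beta,m}$ for uncountably many $\beta$. So in $V_{\alpha+1}$, for uncountably many $\beta$, some condition of the tail forces $\dot z\in K_n\cap F_{\beta,m}$. By the Knaster property, there is an uncountable set $\Gamma\in V_{\alpha+1}$ of indices for which these conditions are pairwise compatible. By absoluteness, $K_n\cap F_{\gamma,m}\cap F_{\delta,m}\ne\emptyset$ for all $\gamma,\delta\in\Gamma$. This contradicts Lemma~\ref{lem:Q}(3).

By Lemma~\ref{lem:JMSS}, the set $X$ is covered by countably many compact sets disjoint from $\bigcup_nK_n$. One of them contains uncountably many points $a\in A$. Its distance from each $K_n$ is positive, so the corresponding functions $u_a$ have a common bound. But by Lemma~\ref{lem:Q}(2), the family $\langle u_a:a\in A\rangle$ is strongly unbounded in $V_{\alpha+1}$, and hence in $V_{\w_2}$.
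\end{proof}

\section{More consequences}

\subsection{Large Hurewicz sets and the PMT property}

Szewczak, Weiss and Zdomskyy asked whether the existence of a totally imperfect Hurewicz set of cardinality $\fc$ yields a totally imperfect Hurewicz set which is not PMT~\cite[Problem~5.4]{SWZ}. It does not.

\begin{cor}
It is consistent that there is a totally imperfect Hurewicz set of cardinality $\fc$, while every totally imperfect Hurewicz subset of $\Cantor$ is PMT.
\end{cor}

\begin{proof}
In the model of Theorem~\ref{thm:b}, the Bartoszy\'nski--Shelah set has cardinality $\fb=\fc$. The second assertion follows from Nowik's theorem quoted in the Introduction.
\end{proof}

Rothberger sets have the property $\mathsf S_1(\Gamma,\mathrm O)$. So Theorem~\ref{thm:b} also shows that $\fb=\fc$ does not suffice for the example in~\cite{SWZ} of a totally imperfect Hurewicz set without this property.

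\subsection{Everywhere meager sets}

A set $X\sub\Cantor$ is \emph{everywhere meager} if $\{x\rest a:x\in X\}$ is meager in $2^a$ for each infinite $a\sub\w$. Kraszewski~\cite[Problem~1]{Kr} asked whether all PMT sets are everywhere meager, and a weaker version of his question was treated in~\cite{SWZ}. The next result gives a consistent negative answer to the original question. It also shows that a totally imperfect Hurewicz set which maps onto $\Cantor$ may be PMT, contrary to the equivalence proposed in~\cite[Problem~5.5]{SWZ}. The proof uses the classical device of an independent perfect set.

\begin{cor}
If there is a dichotomic set, then there is a Hurewicz $\lambda'$-set in $\Cantor$ which is PMT and whose restriction to the even coordinates contains all binary sequences.
\end{cor}

\begin{proof}
Take $X$ from Theorem~\ref{thm:main}. Let $e$ be a homeomorphism of $\Cantor\times\Cantor$ onto a perfect subset of $\Cantor$ which is linearly independent over $\mathbb Z_2$. Define $j(z):=(\pi(z),e(z))$, viewed as a point of $\Cantor$. The range $R$ of $j$ is compact and linearly independent, so $|R\cap(t\oplus R)|\le2$ for $t\ne0$. The set $X':=j[X]$ is a Hurewicz $\lambda'$-set with the required restriction.

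Let $P$ be perfect. For each nonempty clopen $U\sub P$, at most one $t$ satisfies $t\oplus U\sub R$. Hence $R$ is relatively nowhere dense in all but countably many sets $t\oplus P$. Let $Q$ be a countable set which meets each exceptional translate in a dense subset. Choose a $\sigma$-compact set $F$ with $X'\sm Q\sub F\sub R\sm Q$. Then $F\cup(X'\cap Q)$ is a $\sigma$-compact superset of $X'$ which is relatively meager in every translate of $P$.
\end{proof}

\section{Comments and open problems}

\subsection{The exact hypothesis}

We have not found a condition equivalent to the existence of a set with just the properties (1)--(5) of Theorem~\ref{thm:main}. Under $\fb=\fc$, the remaining gap can be described as follows. By Lemma~\ref{lem:dich}, it is sufficient to have a set of cardinality $\fc$ which stays Hurewicz after the removal of fewer than $\fc$ points. By (1), (2) and (4), it is necessary to have one which stays Hurewicz after the removal of countably many points.

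\begin{prob}
Suppose that there is a Hurewicz $\lambda'$-set of cardinality $\fc$. Must some Hurewicz $\lambda'$-set map continuously onto $\Cantor$? Is this so when $\fb=\fc$?
\end{prob}

\subsection{The Laver model}

The Laver model has no dichotomic sets, by Theorem~\ref{thm:main} and~\cite[Remark~2.2]{SWZ}. The proof of Theorem~\ref{thm:b} does not apply to it, since that proof needs Cohen reals.

\begin{prob}
In the Laver model, can a totally imperfect Hurewicz set be mapped continuously onto $\Cantor$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BS} T. Bartoszy\'nski, S. Shelah, \emph{Continuous images of sets of reals}, Topology Appl. \textbf{116} (2001), 243--253.

\bibitem{HSZ} V. Haberl, P. Szewczak, L. Zdomskyy, \emph{Universally meager sets in the Miller model and similar ones}, arXiv:2512.15490.

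\bibitem{JS} H. Judah, S. Shelah, \emph{The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing)}, J. Symbolic Logic \textbf{55} (1990), 909--927.

\bibitem{JMSS} W. Just, A. Miller, M. Scheepers, P. Szeptycki, \emph{The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{Kamo} S. Kamo, \emph{Cardinal invariants associated with some combinatorial statements}, RIMS K\^oky\^uroku \textbf{1304}.

\bibitem{Kr} J. Kraszewski, \emph{Everywhere meagre and everywhere null sets}, Houston J. Math. \textbf{35} (2009), 103--111.

\bibitem{MPZ} W. Marciszewski, R. Pol, P. Zakrzewski, \emph{On Sierpi\'nski sets, Hurewicz spaces and Hilgers functions}, arXiv:2503.13146.

\bibitem{Nowik} A. Nowik, \emph{Remarks about a transitive version of perfectly meager sets}, Real Anal. Exchange \textbf{22} (1996/97), 406--412.

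\bibitem{OK} N. Osuga, S. Kamo, \emph{Many different covering numbers of Yorioka ideals}, Arch. Math. Logic \textbf{53} (2014), 43--56.

\bibitem{RZ} D. Repov\v s, L. Zdomskyy, \emph{Products of Hurewicz spaces in the Laver model}, arXiv:1712.03899.

\bibitem{SWZ} P. Szewczak, T. Weiss, L. Zdomskyy, \emph{Small Hurewicz and Menger sets which have large continuous images}, arXiv:2406.12609.

\bibitem{SPM} T. Weiss, Problem~3.1 in: B. Tsaban (ed.), \emph{SPM Bulletin 17}, arXiv:math/0606188.

\bibitem{Yorioka} T. Yorioka, \emph{The cofinality of the strong measure zero ideal}, J. Symbolic Logic \textbf{67} (2002), 1373--1384.

\end{thebibliography}

\end{document}
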